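\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\kk{{\mathbb K}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Ish{{\mathcal I}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}

\begin{document}
\title{Cox rings of hypersurfaces and the restriction sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani and Laface stated a criterion for the Cox ring of a
hypersurface $X=\{f=0\}$ of a Mori dream space $Z$ to be $\R(Z)/(f)$.
We give a short proof of it, with one correction: $\R(Z)/(f)$ must also
satisfy Serre's condition $S_2$. The original three conditions hold
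exactly when $\R(X)$ is the normalization of $\R(Z)/(f)$. A smooth
fivefold in $\pp^8$ shows that the correction cannot be avoided.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a normal irreducible hypersurface of a Mori dream space $Z$,
with equation $f$ in the Cox ring $\R(Z)$. When Weil divisors can be
pulled back along the inclusion $i:X\to Z$, restriction of sections
gives a homomorphism
\[
 \R(Z)/(f)\longrightarrow\R(X).
\]
The main theorem of M.~Artebani and A.~Laface~\cite[Theorem 2.1]{AL}
asserts that this map is bijective precisely when
$i^*:\Cl(Z)\to\Cl(X)$ is bijective and two subsets of $\Spec\R(Z)/(f)$
have codimension at least two.

As printed, that assertion is false, even for $Z$ smooth with cyclic
Picard group. Its proof extends regular functions across a subset of
codimension two of $\Spec\R(Z)/(f)$, and this scheme need not be normal.
We prove the criterion with Serre's condition $S_2$ added to the list.
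Since the new condition is also necessary, every case in which the
isomorphism holds is covered. It is automatic when $\R(Z)$ is
Cohen--Macaulay, for instance when $Z$ is toric. The same argument shows
that the original three conditions are equivalent to $\R(X)$ being the
normalization of $\R(Z)/(f)$.

The proof in~\cite{AL} rests on an extension of a theorem of
J.~Hausen~\cite[Theorem 2.6]{Hau}, which identifies the characteristic
space of an embedded variety, and on the geometry of characteristic
spaces. C.~Herrera, A.~Laface and L.~Ugaglia~\cite[Theorem 1]{HLU} take
the same route, through~\cite[\S4.1.1]{ADHL}, and under a normality
hypothesis write $\R(X)$ as an intersection of localizations. Our proof
needs no embedding theorem, no characteristic space of $X$ and no group
action. Sufficiency comes from the restriction sequence of $X$, and the
necessity of the codimension conditions comes from a pair of coprime
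sections.

Several of the ingredients are due to others. That the Cox sheaf
restricts well where all divisors are Cartier is the idea behind
Hausen's theorem, and the normalization already appears
in~\cite[Corollaries 2.7 and 2.8]{Hau} for $\qq$-factorial toric $Z$.
A.~Pollock, A.~Ito and B.~Szendr\H{o}i~\cite[\S1]{PIS} use the
restriction sequence, for smooth $Z$, to describe the cokernel of the
map above and to explain the localizations of~\cite{HLU}.

Section 1 fixes the notation and proves the one lemma that we need.
The criterion is proved in Section 2. Section 3, on which the proof does
not depend, contains the counterexample.

\section{Restriction to a hypersurface}
The ground field $\kk$ is algebraically closed of characteristic zero.
An open subset of a scheme is {\em big} if it contains every point of
codimension at most one. A normal projective variety $Y$ with finitely
generated class group has a Cox sheaf and a Cox ring
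\[
 \R_Y=\bigoplus_{[D]\in\Cl(Y)}\Osh_Y(D),
 \qquad
 \R(Y)=\Gamma(Y,\R_Y),
\]
see~\cite[\S1.4]{ADHL}. It is a {\em Mori dream space} when $\R(Y)$ is a
finitely generated algebra; torsion in $\Cl(Y)$ is allowed and $Y$ need
not be $\qq$-factorial. We use three general facts, none of which
requires $\R(Y)$ to be finitely generated. The first is immediate from
the definition of $\Osh_Y(D)$.
\begin{enumerate}
\item[(a)] If $U\subseteq Y$ is big, then $\Gamma(U,\R_Y)=\R(Y)$. For
non-zero homogeneous $g,b\in\R(Y)$, we have $g\mid b$ if and only if the
divisor of zeros of $b$ contains that of $g$.
\item[(b)] If $g$ is a section of a line bundle and $Y_g=\{g\neq0\}$,
then $\Gamma(Y_g,\R_Y)=\R(Y)_g$ \cite[Lemma II.5.14]{Ha}.
\item[(c)] $\R(Y)$ is a normal domain \cite[Theorem 1.5.1.1]{ADHL}.
\end{enumerate}

Let $Z$ be a Mori dream space, $R:=\R(Z)$ and $\bar Z:=\Spec R$. Fix a
very ample class $H$. The relative spectrum $p_Z:\hat Z\to Z$ of $\R_Z$
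is the big open subset of $\bar Z$ covered by the sets
$p_Z^{-1}(Z_g)=\Spec R_g$, where $g\in R_{nH}$ and $n>0$
\cite[\S1.6.3]{ADHL}. The factorial locus $Z_F$ of $Z$ is open, because
it is the set where finitely many divisors generating $\Cl(Z)$ are all
Cartier. It is big because $Z$ is normal.

Let $i:X\to Z$ be the inclusion of a normal irreducible closed
hypersurface, and let $f\in R_w$ be a section whose divisor of zeros
is $X$.

\begin{definition}[{\cite[Definition 1.1]{AL}}]
We call $i$ {\em good} when $U_X:=X\cap Z_F$ is a big open subset of $X$.
\end{definition}

Suppose from now on that $i$ is good. On $Z_F$ every sheaf $\Osh_Z(D)$
is invertible, and restricting it to $U_X$ defines
$i^*:\Cl(Z)\to\Cl(U_X)=\Cl(X)$. Restricting its sections defines, by
(a), the homomorphism $i_\R:\R(Z)\to\R(X)$ of~\cite{AL}, which takes
degree $u$ to degree $i^*u$ and kills $f$. Whenever $\R(X)$ is
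mentioned, $\Cl(X)$ is understood to be finitely generated. We put
\[
 A:=R/(f),\qquad B:=\R(X),\qquad
 \bar X:=\Spec A,\qquad \hat X:=\bar X\cap\hat Z.
\]
Remark~\ref{conv} compares this with the notation of~\cite{AL}. Since
$f$ is a unit of $\R_Z$ away from $X$, the map $p_Z$ restricts to
$p_X:\hat X\to X$. We put $\hat U_X:=p_X^{-1}(U_X)$.

Let $G$ be the set of all $g\in R_{nH}$, with $n>0$, such that
$g\notin(f)$ and $Z_g\subseteq Z_F$. Any finitely many points of $U_X$
lie in a single $Z_g$ with $g\in G$: take a form of high degree which
vanishes on $Z-Z_F$ and at none of the points. In particular
\begin{equation}\label{cover}
 \hat U_X=\bigcup_{g\in G}\Spec A_g.
\end{equation}

\begin{lemma}\label{loc}
If $i^*:\Cl(Z)\to\Cl(X)$ is an isomorphism, then $A\to B$ is injective
and $A_g=B_g$ for every $g\in G$.
\end{lemma}
\begin{proof}
Since $\Osh_Z(D)$ is invertible on $Z_F$, the restriction sequence
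\[
 0\to\Osh_Z(D-X)\to\Osh_Z(D)\to i_*\Osh_X(i^*D)\to0
\]
is exact there. As $[D]$ runs through $\Cl(Z)$, its pull-back runs
exactly once through $\Cl(X)$. Summing, we get an exact sequence on
$Z_F$:
\[
 0\to\R_Z\xrightarrow{\ \cdot f\ }\R_Z\to i_*\R_X\to0.
\]
By (a), its sections over $Z_F$ form an exact sequence
$0\to R\to R\to B$. By (b), its sections over the affine set $Z_g$ form
an exact sequence $0\to R_g\to R_g\to B_g\to0$.
\end{proof}

\section{The Cox ring of a hypersurface}
We say that $B$ is the {\em normalization} of $A$ if the map $A\to B$
induced by $i_\R$ is injective and $B$ is the integral closure $A^\nu$
of $A$ in its field of fractions.

\begin{theorem}\label{main}
Let $i:X\to Z$ be a good inclusion of a normal irreducible closed
hypersurface, defined by $f\in\R(Z)_w$, in a Mori dream space. Consider
the conditions:
\begin{enumerate}
\item[(i)] $\hat X$ is big in $\bar X$;
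\item[(ii)] $\hat U_X$ is big in $\hat X$;
\item[(iii)] $i^*:\Cl(Z)\to\Cl(X)$ is an isomorphism;
\item[(iv)] $\R(Z)/(f)$ satisfies Serre's condition $S_2$.
\end{enumerate}
Conditions {\rm(i)--(iv)} hold if and only if $i_\R$ induces an
isomorphism $\R(Z)/(f)\cong\R(X)$. Conditions {\rm(i)--(iii)} hold if
and only if $\R(X)$ is the normalization of $\R(Z)/(f)$.
\end{theorem}
\begin{proof}
By~\eqref{cover}, conditions (i) and (ii) together say that
\begin{equation}\label{height}
 \text{no prime of $A$ of height at most one contains $G$.}
\end{equation}

Assume~\eqref{height} and (iii). By Lemma~\ref{loc}, $A$ is a subring of
the domain $B$. A prime $P$ of $A$ of height at most one misses some
$g\in G$, and then $B\subseteq A_g\subseteq A_P$. Hence
\[
 A\subseteq B\subseteq\bigcap_{\operatorname{ht}P\leq1}A_P.
\]
If (iv) holds, principal ideals of $A$ have no embedded primes, so the
intersection is $A$ and $B=A$. In any case the intersection lies in
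$A^\nu$. Indeed $A^\nu$ is the intersection of its localizations at
primes of height one, and these lie over primes of height one, because
$A^\nu$ is finite over the affine domain $A$. As $B$ is normal, we get
$B=A^\nu$.

For the converse statements, note that $A\cong B$ implies, by (c), both
(iv) and $B=A^\nu$. So we assume $B=A^\nu$ and prove~\eqref{height} and
(iii).

Fix $g\in G$. Each component of its divisor of zeros on $X$ meets $U_X$,
so some $h\in G$ vanishes identically on none of these components. By
(a), $g\mid hb$ implies $g\mid b$ for homogeneous $b\in B$, hence for
all $b\in B$. Thus $h$ lies in no minimal prime of $gB$, and
$\{g=h=0\}$ has codimension at least two in $\Spec B$. The same is true
in $\Spec A$, since $\Spec B\to\Spec A$ is finite and surjective. This
proves~\eqref{height}.

Given a non-zero homogeneous $b\in B$, choose a non-zero $a\in A$ with
$ab\in A$. The homogeneous components of $a$ and of $ab$ have degrees in
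$i^*\Cl(Z)$, hence so does $b$. Effective classes generate $\Cl(X)$, so
$i^*$ is surjective. Finally let $i^*u=0$. For $n\gg0$, the sheaf of
class $u+nH$ is spanned, so $A_{u+nH}\neq0$, and Serre vanishing gives
$A_{nH}=B_{i^*(nH)}$. Then
\[
 0\neq A_{u+nH}\subseteq B_{i^*(nH)}=A_{nH},
\]
which forces $u=0$ because $A$ is graded by $\Cl(Z)$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{main}, suppose that $\R(Z)$ is
Cohen--Macaulay, or just that it satisfies $S_3$. Then conditions
{\rm(i)--(iii)} are necessary and sufficient for $i_\R$ to induce an
isomorphism $\R(Z)/(f)\cong\R(X)$.
\end{corollary}
\begin{proof}
At each prime containing the non-zero-divisor $f$, passing to $R/(f)$
lowers both depth and dimension by one. Hence (iv) holds.
\end{proof}

\begin{remark}\label{conv}
In~\cite{AL} the symbol $\bar X$ has two meanings. In Definition 1.2 and
in the proof of Theorem 2.1 there, it is the zero locus of $f$, as it is
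here. At the start of Section 1 there, it is the closure of
$p_Z^{-1}(X)$, and $\hat X$ denotes $p_Z^{-1}(X)$.

Where $mX$ is Cartier, $f^m$ is locally an equation of $mX$ times a unit
of $\R_Z$, so over such points our $\hat X$ and $p_Z^{-1}(X)$ agree as
sets. Also $\hat X$ is dense in our $\bar X$, since $\hat Z$ is big and
$\bar X$ has pure codimension one in $\bar Z$. So the two meanings agree
whenever $X$ is $\qq$-Cartier.

In general $\bar X$ is contained in the closure of $p_Z^{-1}(X)$, and
the two sets have the same dimension and the same points over $U_X$.
Conditions (i) and (ii) for $p_Z^{-1}(X)$ therefore imply ours, and
sufficiency in Theorem~\ref{main} holds with either meaning.

Necessity requires the meaning adopted here. Let $Z\subset\pp^6$ be the
cone over the Segre threefold $\pp^2\times\pp^1$. It is toric, with
$\R(Z)=\kk[x_0,x_1,x_2,y_0,y_1,t]$ and $p_Z(x,y,t)=[x_jy_k:t]$, and the
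vertex is its only non-factorial point. The hypersurface $X$ defined by
$x_0$ is the cone over $\pp^1\times\pp^1$, so $i$ is good and
$\R(X)=\R(Z)/(x_0)$. However $p_Z^{-1}(X)$ has dimension five and has
the four-dimensional component $\{y_0=y_1=0,\ t\neq0\}$, which lies over
the vertex. Thus $\hat U_X$ is not big in $p_Z^{-1}(X)$.
\end{remark}

\section{Hyperplane sections of a Pfaffian fivefold}
We now show, over $\cc$, that (iv) does not follow from (i)--(iii). We
use the Pfaffian construction studied by C.~Okonek~\cite{Ok}. It was
applied by C.~Peskine to $\Omega^1_{\pp^9}(2)$ to obtain a variety which
is not quadratically normal, see~\cite[\S5.1]{Han}; we use $\Omega^2$
in order to move the cohomology up by one degree. The following results
are needed.
\begin{itemize}
\item Let $E$ be a vector bundle on $\pp^N$ of rank $2r+1$, with
$c_1(E)=c$. Let $\varphi:E^\vee\to E$ be skew-symmetric, and suppose
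that its Pfaffians of order $2r$ define a subscheme $Z$ of codimension
three. By~\cite{BE}, in the global form given in the introduction
of~\cite{Wa}, there is an exact sequence
\begin{equation}\label{pf}
 0\to\Osh(-2c)\to E^\vee(-c)\xrightarrow{\ \varphi\ }E(-c)
 \to\Ish_Z\to0.
\end{equation}
Exactness away from $Z$ is linear algebra, so the sequence is also exact
if $Z$ is empty.
\item For $0<j<N$, the group $H^j(\pp^N,\Omega^q(m))$ is $\cc$ if $j=q$
and $m=0$, and is zero otherwise~\cite{Bo}.
\item A smooth subvariety of $\pp^N$ of dimension $n$, with
$2n-N\geq2$, has Picard group generated by $\Osh(1)$; see~\cite{Lar}
and~\cite[\S3.2]{Laz}.
\item Restriction from a smooth projective variety of dimension at least
four to a smooth ample divisor is an isomorphism on Picard
groups~\cite[\S3.1]{Laz}.
\end{itemize}

\begin{theorem}\label{example}
There is a smooth Mori dream fivefold $Z\subset\pp^8$, with class group
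generated by $\Osh_Z(1)$, such that every smooth hyperplane section $X$
satisfies {\rm(i)--(iii)}, while $i_\R:\R(Z)\to\R(X)$ has a
one-dimensional cokernel.
\end{theorem}
\begin{proof}
Let $E:=\Omega^2(3)\oplus\Osh$ on $\pp^8$. It has rank $29$, first Chern
class $7\cdot(-9)+28\cdot3=21$ and dual $\Omega^6(6)\oplus\Osh$. The
Koszul complex shows that $E$ is spanned, hence so is $\Lambda^2E$. Let
$Z$ be defined by the Pfaffians of order $28$ of a general
$\varphi\in H^0(\Lambda^2E)$. In the space of skew-symmetric matrices of
size $29$, these Pfaffians define a scheme of codimension three, which
is smooth outside the locus of rank at most $24$. That locus has
codimension $10>8$. By generic smoothness, $Z$ is empty or smooth of
pure dimension five.

Let $M$ be the kernel of $E(-21)\to\Ish_Z$ in~\eqref{pf}, so that
$M\cong E^\vee(-21)/\Osh(-42)$. Every twist of $E^\vee$ has
$H^2=H^3=0$, and every twist of $\Osh$ has $H^3=H^4=0$. Hence every
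twist of $M$ has $H^2=H^3=0$, and
\[
 H^1(\Osh_Z(k))\cong H^2(\Ish_Z(k))\cong H^2(E(k-21))
 \cong H^2(\Omega^2(k-18)).
\]
This group is $\cc$ for $k=18$ and zero for all other $k$. In particular
$Z$ is not empty. It is irreducible, since it is smooth and any two
fivefolds in $\pp^8$ meet. As $2\cdot5-8=2$, its class group is
generated by $\Osh_Z(1)$. So $\R(Z)$ is the section ring of an ample
line bundle, and $Z$ is a Mori dream space.

Let $X$ be a smooth hyperplane section. Since $Z_F=Z$, the inclusion is
good and (ii) holds. The set $\bar X-\hat X$ is the vertex of the
five-dimensional cone $\bar X$, which gives (i). The Lefschetz theorem
for Picard groups gives (iii). Finally, by the restriction sequence, the
cokernel of $i_\R$ in degree $k$ is the kernel of
\[
 H^1(\Osh_Z(k-1))\xrightarrow{\ \cdot f\ }H^1(\Osh_Z(k)),
\]
which is $\cc$ for $k=19$ and zero otherwise.
\end{proof}

\begin{remark}
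By Theorem~\ref{main}, the ring $\R(Z)/(f)$ of this example is not
normal, so it is not isomorphic to $\R(X)$ even as an abstract ring.
Since $X$ may be taken general in a very ample linear series,
\cite[Corollary 2.3]{AL} needs condition (iv) as well. In the
applications of~\cite[\S\S3--4]{AL} the ambient Cox rings are polynomial
rings or hypersurface rings, so (iv) holds there.
\end{remark}

\end{document}
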